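# Graph algebras and orbit equivalence without the Weyl groupoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownlowe, Carlsen and Whittaker proved that two graph $C^*$-algebras are isomorphic by a diagonal-preserving isomorphism exactly when the graph groupoids are isomorphic. They also related this to pseudogroups and orbit equivalence. We give a short proof of their whole theorem, for arbitrary countable graphs. It uses no Weyl groupoid, no reconstruction theorem and no $K$-theory. It also shows that the isomorphism need only be a multiplicative bijection.

## 1. Introduction

All terms are defined in Section 2. We prove the following result, which is [BCW, Theorem 5.1].

**Theorem.** *Let $E$ and $F$ be countable directed graphs, and consider these statements.*

1. *There is a $*$-isomorphism $C^*(E)\to C^*(F)$ mapping $\mathcal D(E)$ onto $\mathcal D(F)$.*
2. *The topological groupoids $\mathcal G_E$ and $\mathcal G_F$ are isomorphic.*
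3. *The pseudogroups of $E$ and $F$ are isomorphic.*
4. *$E$ and $F$ are orbit equivalent.*

*Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Leftrightarrow(4)$. If every cycle in $E$ and in $F$ has an exit (condition (L)), then all four statements are equivalent.*

Sinks, sources and infinite emitters are allowed.

### Previous proofs

The theorem extends work of Matsumoto [M] on Cuntz–Krieger algebras. Its hard part is $(1)\Rightarrow(2)$.

- Under condition (L), this implication follows from Renault's reconstruction of a groupoid from the normalisers of its diagonal [R].
- For general graphs, [BCW] builds an *extended Weyl groupoid* from normalisers, using $K_1$-classes of unitaries in corners of $C^*(E)$. One must show that its operations are well defined and then identify it, topology included, with $\mathcal G_E$. Carlsen, Ruiz, Sims and Tomforde [CRST] extended this method to a large class of groupoids.
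- Steinberg [St] gave a streamlined proof of the analogue for Leavitt path algebras. It rests on normalisers being supported on bisections. For $C^*$-algebras that property forces the groupoid to be effective [A+], so it fails without (L).
- Arklint, Eilers and Ruiz [AER] and Carlsen and Winger [CW] showed that (2) holds exactly when some orbit equivalence preserves isolated eventually periodic points. Both papers rely on the theorem above for their $C^*$-algebraic conclusions. The proof of the criterion in [CW] is purely dynamical. It uses the pseudogroup results of [BCW], defines the isomorphism separately on two parts of the groupoid, and refers to an argument in [CEOR] for continuity.

### What is new

To my knowledge, all earlier proofs of $(1)\Rightarrow(2)$ reconstruct the groupoid from the algebra. We show that this is unnecessary.

First, the criterion of [AER, CW] can be read directly from a diagonal-preserving isomorphism $\varphi$, using only the supports of the elements $\varphi(s_e^*)$ and the corners at isolated points (Proposition 6). The supports need not be bisections. Only multiplicativity of $\varphi$ is used.

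Second, we give a short, self-contained proof that the criterion implies (2) (Proposition 4). A homomorphism on $\mathcal G_E$ can be prescribed freely on the arrows $(x,1,\sigma x)$. We take *any* continuous homomorphism over the orbit equivalence and change it on one such arrow for each cycle without an exit. The result is automatically continuous, and it is an isomorphism.

The graph with one vertex and one loop shows the difference between the methods. Here $C^*(E)=C(\mathbb T)$, $\mathcal D(E)=\mathbb C1$ and $\mathcal G_E=\mathbb Z$. The extended Weyl groupoid turns $\varphi$ into an automorphism of $\mathbb Z$ by computing a winding number. We take any nonzero Fourier coefficient, obtain a homomorphism $n\mapsto cn$, and reset $c$ to $1$. Our isomorphism thus depends on choices, but the theorem does not ask for a canonical one.

No result of [BCW], [AER], [CW], [CRST] or [R] is assumed. Besides the Stone–Weierstrass theorem and the basic topology recalled in Section 2, we use two standard results.

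**Gauge-invariant uniqueness** [BHRS, Theorem 2.1]. A representation $\pi$ of $C^*(E)$ is faithful if every $\pi(p_v)\ne0$ and its image carries a strongly continuous action of $\mathbb T$ in which $\zeta$ fixes each $\pi(p_v)$ and multiplies each $\pi(s_e)$ by $\zeta$.

**Stone duality** [S]. Let $X,Y$ be Hausdorff spaces with bases of compact open sets. Every order isomorphism between their lattices of compact open sets has the form $K\mapsto h(K)$ for a homeomorphism $h:X\to Y$.

## 2. Definitions

We follow the conventions of [BCW]. Let $E=(E^0,E^1,r,s)$ be a countable graph. Paths $e_1e_2\cdots$ satisfy $r(e_i)=s(e_{i+1})$, and vertices are paths of length $0$. A vertex is *regular* if it emits a finite, nonzero number of edges. A *cycle* is a finite path $\lambda$ of positive length with $s(\lambda)=r(\lambda)$. An *exit* of $\lambda$ is an edge $e$ such that $s(e)=s(\lambda_i)$ and $e\neq\lambda_i$ for some $i$.

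**The algebra.** $C^*(E)$ is the universal $C^*$-algebra generated by mutually orthogonal projections $p_v$ and partial isometries $s_e$ with mutually orthogonal ranges, subject to
$$s_e^*s_e=p_{r(e)},\qquad s_es_e^*\le p_{s(e)},\qquad p_v=\sum_{s(e)=v}s_es_e^*\quad(v\text{ regular}).$$
For a finite path $\mu=e_1\cdots e_n$ put $s_\mu=s_{e_1}\cdots s_{e_n}$, and put $s_v=p_v$. The *diagonal* $\mathcal D(E)$ is the closed span of the $s_\mu s_\mu^*$.

**The space** (see [W]). $\partial E$ consists of the infinite paths and the finite paths ending at non-regular vertices. For a finite path $\mu$, let $Z(\mu)$ be the set of elements of $\partial E$ beginning with $\mu$. It is nonempty. The sets $Z(\mu)\setminus\bigcup_{e\in S}Z(\mu e)$, with $S$ finite, form a basis of compact open sets for a Hausdorff topology. At an infinite path $x$, the sets $Z(x_1\cdots x_n)$ form a neighbourhood base. The shift $\sigma$ deletes the first edge. It is a local homeomorphism from $\partial E^{\ge1}=\bigsqcup_{e\in E^1}Z(e)$ to $\partial E$.

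**The groupoid** (see [KPRR, P]). Put
$$\mathcal G_E^{m,n}=\{(x,m-n,y):\sigma^mx=\sigma^ny\},\qquad \mathcal G_E=\bigcup_{m,n\ge0}\mathcal G_E^{m,n}.$$
The triple $\gamma=(x,k,y)$ is an arrow from $s(\gamma)=y$ to $r(\gamma)=x$, and $(x,k,y)(y,l,z)=(x,k+l,z)$. We identify $x$ with the unit $(x,0,x)$. Each $\mathcal G_E^{m,n}$ is open and carries the topology induced from $\partial E\times\partial E$. This makes $\mathcal G_E$ a Hausdorff topological groupoid in which $r$ and $s$ are local homeomorphisms.

A *bisection* is a set on which $r$ and $s$ are injective. The sets
$$Z(\mu,\nu)=\{(\mu z,|\mu|-|\nu|,\nu z):z\in Z(r(\mu))\},\qquad r(\mu)=r(\nu),$$
are compact open bisections that cover $\mathcal G_E$. Two points are in the same *orbit* if an arrow joins them. The group $\operatorname{Iso}(x)$ of arrows from $x$ to $x$ embeds in $\mathbb Z$. We write
$$\Lambda_E=\{x\in\partial E: x\text{ is isolated and }\operatorname{Iso}(x)\text{ is nontrivial}\}.$$
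This is the set of isolated eventually periodic points.

**Pseudogroups and orbit equivalence.** The pseudogroup $\mathcal P_E$ consists of the partial homeomorphisms $\alpha_B=r\circ(s|_B)^{-1}$, where $B$ is an open bisection. Statement (3) means that $h\mathcal P_Eh^{-1}=\mathcal P_F$ for some homeomorphism $h:\partial E\to\partial F$.

A homeomorphism $h:\partial E\to\partial F$ is an *orbit equivalence* if there are continuous functions $k,l:\partial E^{\ge1}\to\mathbb N=\{0,1,\dots\}$ with
$$\sigma^{k(x)}h(\sigma x)=\sigma^{l(x)}h(x)\qquad(x\in\partial E^{\ge1}),\tag{$*$}$$
and the analogous condition holds for $h^{-1}$. Statement (4) means that such an $h$ exists.

## 3. Lifting a homeomorphism

Fix a homeomorphism $h:\partial E\to\partial F$. A *lift* of $h$ is a continuous homomorphism $\Phi:\mathcal G_E\to\mathcal G_F$ that equals $h$ on units.

Every lift is an open map. Indeed, if $C$ is an open bisection containing $\Phi(\gamma)$, then $\Phi=(s|_C)^{-1}\circ h\circ s$ near $\gamma$.

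The first lemma is the usual construction of cocycles on such groupoids; compare [CRST, Section 8] and [K].

**Lemma 1.** *Let $t:\partial E^{\ge1}\to\mathcal G_F$ be continuous, with $t(x)$ an arrow from $h(\sigma x)$ to $h(x)$. Then $h$ has a lift $\Phi$ with $\Phi(x,1,\sigma x)=t(x)$.*

*Proof.* Put $t_0(x)=h(x)$ and $t_m(x)=t(x)t(\sigma x)\cdots t(\sigma^{m-1}x)$. On $\mathcal G_E^{m,n}$ define
$$\Phi(x,m-n,y)=t_m(x)\,t_n(y)^{-1}.$$
Replacing $(m,n)$ by $(m+j,n+j)$ multiplies both $t_m(x)$ and $t_n(y)$ on the right by $t_j(\sigma^mx)=t_j(\sigma^ny)$. So $\Phi$ is well defined. It is continuous on each of the open sets $\mathcal G_E^{m,n}$. After such a replacement, any two composable arrows lie in $\mathcal G_E^{m,n}$ and $\mathcal G_E^{n,q}$ for some $m,n,q$. The middle factors in the product of their images then cancel, so $\Phi$ is a homomorphism. ∎

**Proposition 2.** *The following are equivalent.*

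- (a) *There are continuous $k,l$ satisfying $(*)$.*
- (b) *$h$ has a lift.*
- (c) *$h\mathcal P_Eh^{-1}\subseteq\mathcal P_F$.*
- (d) *For each $e\in E^1$ there is an open set $W_e\subseteq\mathcal G_F$ with*
$$\{(r(\gamma),s(\gamma)):\gamma\in W_e\}=\{(h(\sigma x),h(x)):x\in Z(e)\}.$$

*Proof.* (a)⇒(b). Apply Lemma 1 to $t(x)=(h(x),\,l(x)-k(x),\,h(\sigma x))$. This map is continuous because it locally takes values in a single $\mathcal G_F^{l,k}$.

(b)⇒(c). Let $\Phi$ be a lift and $B$ an open bisection. Since $\Phi$ is open, $r\Phi=hr$ and $s\Phi=hs$, the set $\Phi(B)$ is an open bisection and $\alpha_{\Phi(B)}=h\alpha_Bh^{-1}$.

(c)⇒(d). We have $\sigma|_{Z(e)}=\alpha_{Z(r(e),e)}\in\mathcal P_E$. Take an open bisection $W_e$ with $\alpha_{W_e}=h\circ\sigma|_{Z(e)}\circ h^{-1}$.

(d)⇒(a). For $k,l\in\mathbb N$, equation $(*)$ holds with the constants $k,l$ on the open set $h^{-1}\big(s(W_e\cap\mathcal G_F^{k,l})\big)$. These sets cover the compact set $Z(e)$. Refine this cover to a finite partition into compact open sets, and use the corresponding constants on each piece. Doing this for every $e$ defines continuous $k,l$ on $\partial E^{\ge1}$. ∎

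## 4. Making a lift bijective

Part (i) of the next lemma is a form of the uniqueness observation in [CW, Section 4].

**Lemma 3.**

- (i) *If $\Theta:\mathcal G_E\to\mathcal G_E$ is a lift of the identity and $s(\gamma)\notin\Lambda_E$, then $\Theta(\gamma)=\gamma$.*
- (ii) *The orbit of each $x\in\Lambda_E$ contains a point $z=\lambda^\infty$, where $\lambda$ is a cycle and $Z(s(\lambda))=\{z\}$. In particular, $\Lambda_E=\emptyset$ under condition (L).*

*Proof.* (i) Suppose $\Theta(\gamma)\ne\gamma$. Then $\gamma^{-1}\Theta(\gamma)$ is a nontrivial element of $\operatorname{Iso}(s(\gamma))$, so it lies in some $Z(\mu,\nu)$ with $|\mu|\ne|\nu|$. By continuity, $\eta^{-1}\Theta(\eta)\in Z(\mu,\nu)$ for all $\eta$ in an open neighbourhood $B$ of $\gamma$. Since $\eta^{-1}\Theta(\eta)\in\operatorname{Iso}(s(\eta))$, every point of $s(B)$ has the form $\mu z=\nu z$.

The equation $\mu z=\nu z$ has at most one solution. For if, say, $|\mu|>|\nu|$, it forces $\mu=\nu\lambda$ and $\lambda z=z$, so $z=\lambda^\infty$. Hence the open set $s(B)$ is $\{s(\gamma)\}$, and $s(\gamma)\in\Lambda_E$.

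(ii) We have $\sigma^mx=\sigma^nx$ for some $m>n$. So $z=\sigma^nx$ equals $\lambda^\infty$ for a cycle $\lambda$. Since $\sigma$ is open, $z$ is isolated, and so $Z(\lambda^j)=\{z\}$ for some $j$. Applying $\sigma^{j|\lambda|}$ gives $Z(s(\lambda))=\{z\}$. An exit of $\lambda$ would give a second point of this set, so $\lambda$ has no exit. ∎

The statement of the next proposition is due to [AER, CW].

**Proposition 4.** *An orbit equivalence $h$ with $h(\Lambda_E)=\Lambda_F$ lifts to an isomorphism of topological groupoids.*

*Proof.* By Proposition 2, $h$ has a lift $\Phi_0$ and $h^{-1}$ has a lift $\Psi$.

*Step 1: correct $\Phi_0$.* In each orbit meeting $\Lambda_E$, choose one point $z$ as in Lemma 3(ii). Let $R\subseteq\Lambda_E$ be the set of chosen points. Each $\{z\}$ with $z\in R$ is a whole member of the open partition $\{Z(v):v\in E^0\}$ of $\partial E$. So $R$ is discrete, open and closed.

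Let $z\in R$ have least period $p$. The group $\operatorname{Iso}(z)$ is generated by
$$g_z=(z,p,z)=(z,1,\sigma z)(\sigma z,1,\sigma^2z)\cdots(\sigma^{p-1}z,1,z).$$
Since $h(z)\in\Lambda_F$, the group $\operatorname{Iso}(h(z))$ is also infinite cyclic. Choose a generator $g'_z$, and put
$$t(x)=\begin{cases}g'_x\,\Phi_0(g_x)^{-1}\,\Phi_0(x,1,\sigma x),&x\in R,\\ \Phi_0(x,1,\sigma x),&x\in\partial E^{\ge1}\setminus R.\end{cases}$$
This map is continuous because $R$ is discrete, open and closed. Let $\Phi$ be the lift given by Lemma 1. For $z\in R$, none of $\sigma z,\dots,\sigma^{p-1}z$ lies in $R$. Therefore
$$\Phi(g_z)=g'_z\,\Phi_0(g_z)^{-1}\,\Phi_0(g_z)=g'_z.$$

*Step 2: each map $\Phi:\operatorname{Iso}(x)\to\operatorname{Iso}(h(x))$ is bijective.* This holds for $x\in R$ by Step 1, and hence for all $x\in\Lambda_E$ by conjugation. If $x\notin\Lambda_E$, then $h(x)\notin\Lambda_F$. Lemma 3(i), applied to $\Psi\Phi$ and to $\Phi\Psi$, then shows that $\Psi$ supplies an inverse.

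*Step 3: $\Phi$ is an isomorphism.* Let $x,y\in\partial E$. If there is no arrow from $y$ to $x$, then there is none from $h(y)$ to $h(x)$, as one sees by applying $\Psi$. If there is such an arrow $\gamma$, then the two sets of arrows are $\gamma\operatorname{Iso}(y)$ and $\Phi(\gamma)\operatorname{Iso}(h(y))$. By Step 2, $\Phi$ maps the first bijectively onto the second. So $\Phi$ is bijective. Like every lift, it is continuous and open. ∎

## 5. The algebra

We need the standard groupoid model of $C^*(E)$ [KPRR, P], and we include its proof for completeness.

Let $\ell^2(\mathcal G_E)$ have orthonormal basis $(\delta_\gamma)_{\gamma\in\mathcal G_E}$. For a compact open bisection $B$, define a partial isometry $T_B$ by
$$T_B\delta_\gamma=\begin{cases}\delta_{\beta\gamma}&\text{if }\beta\in B\text{ and }s(\beta)=r(\gamma),\\0&\text{if }r(\gamma)\notin s(B).\end{cases}$$
Then $T_BT_C=T_{BC}$ and $T_B^*=T_{B^{-1}}$. For compact open $K\subseteq\partial E$, the operator $T_K$ is multiplication by $1_K\circ r$.

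**Lemma 5.** *There is a faithful representation of $C^*(E)$ with $s_\mu s_\nu^*\mapsto T_{Z(\mu,\nu)}$. It identifies $C^*(E)$ with the closed span of all the $T_B$, and $\mathcal D(E)$ with the closed span of all the $T_K$. The latter is $C_0(\partial E)$, where $d$ acts as multiplication by $d\circ r$.*

*Proof.* The operator $T_{Z(e,r(e))}$ has initial projection $T_{Z(r(e))}$ and range projection $T_{Z(e)}$. The sets $Z(v)$ are nonempty and disjoint. The sets $Z(e)$ with $s(e)=v$ are disjoint subsets of $Z(v)$, and they cover it when $v$ is regular. So $p_v\mapsto T_{Z(v)}$ and $s_e\mapsto T_{Z(e,r(e))}$ define a representation, which sends $s_\mu s_\nu^*$ to $T_{Z(\mu,\nu)}$. Conjugation by the unitaries $\delta_{(x,n,y)}\mapsto\zeta^n\delta_{(x,n,y)}$ gives the action of $\mathbb T$ required by gauge-invariant uniqueness. So the representation is faithful.

The functions $1_{Z(\mu)}$ span a $*$-algebra that separates points and has no common zero. By Stone–Weierstrass, $\mathcal D(E)=C_0(\partial E)$, and in particular $\mathcal D(E)$ contains every $T_K$. Finally, a compact open bisection $B$ is a finite disjoint union of compact open sets $B_i\subseteq Z(\mu_i,\nu_i)$. Hence $T_B=\sum_is_{\mu_i}s_{\nu_i}^*T_{s(B_i)}\in C^*(E)$. ∎

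For $a\in C^*(E)$ put $\hat a(\gamma)=\langle a\delta_{s(\gamma)},\delta_\gamma\rangle$. Since $\widehat{T_B}=1_B$ and $|\hat a|\le\|a\|$, the function $\hat a$ is a uniform limit of continuous functions, so it is continuous. Each subspace $\ell^2(s^{-1}(x))$ is invariant under $C^*(E)$, and each $T_K$ is a diagonal operator. Hence
$$a\delta_x=\sum_{s(\gamma)=x}\hat a(\gamma)\delta_\gamma,\qquad \widehat{T_Ka}=(1_K\circ r)\,\hat a,\qquad \widehat{aT_K}=\hat a\,(1_K\circ s).\tag{$**$}$$

The support computation in the next proof is a version of one in Renault's study of normalisers [R, Section 4].

**Proposition 6.** *Let $\varphi:C^*(E)\to C^*(F)$ be a multiplicative bijection with $\varphi(\mathcal D(E))=\mathcal D(F)$. Then there is an orbit equivalence $h:\partial E\to\partial F$ with $h(\Lambda_E)=\Lambda_F$.*

*Proof.* The idempotents of the diagonal are the $T_K$, and $K\subseteq L$ exactly when $T_KT_L=T_K$. By Stone duality there is a homeomorphism $h$ with $\varphi(T_K)=T_{h(K)}$ for all compact open $K\subseteq\partial E$.

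*Step 1: $h$ is an orbit equivalence.* Fix $e\in E^1$, and put $a=\varphi(s_e^*)$. We show that the open set $W_e=\{\gamma\in\mathcal G_F:\hat a(\gamma)\neq0\}$ satisfies Proposition 2(d).

For compact open $K\subseteq\partial E$, the set $eK=Z(e)\cap\sigma^{-1}(K)$ is compact open and $T_Ks_e^*=s_e^*T_{eK}$. Applying $\varphi$ gives
$$T_{h(K)}\,a=a\,T_{h(eK)}.$$
Evaluate both sides at an arrow $(h(y),n,h(x))\in W_e$. By $(**)$, we get $y\in K\iff x\in eK$. Letting $K$ run through the compact open neighbourhoods of $y$ gives $x\in Z(e)$ and $\sigma x=y$.

Conversely, let $x\in Z(e)$. The operator $\varphi(s_e)a=T_{h(Z(e))}$ fixes $\delta_{h(x)}$, so $a\delta_{h(x)}\neq0$. By $(**)$, some arrow in $W_e$ has source $h(x)$. We have just shown that its range is $h(\sigma x)$.

This proves (d) for $h$. The same argument with $\varphi^{-1}$ proves it for $h^{-1}$. So $h$ is an orbit equivalence by Proposition 2.

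*Step 2: $h(\Lambda_E)=\Lambda_F$.* Let $x$ be isolated and put $q=T_{\{x\}}$. Then $qT_Bq=T_{B\cap\operatorname{Iso}(x)}$ for every compact open bisection $B$. If $\operatorname{Iso}(x)$ is trivial, it follows that $qC^*(E)q=\mathbb Cq$. Otherwise choose $B$ containing a nontrivial $\gamma\in\operatorname{Iso}(x)$. Then $qT_Bq$ sends $\delta_x$ to $\delta_\gamma$, so it is not a diagonal operator. Thus
$$x\in\Lambda_E\iff qC^*(E)q\not\subseteq\mathcal D(E).$$
The point $h(x)$ is also isolated, $\varphi(q)=T_{\{h(x)\}}$, and $\varphi$ preserves the condition on the right. Since $h$ is a bijection between the sets of isolated points, $h(\Lambda_E)=\Lambda_F$. ∎

## 6. Proof of the theorem

$(1)\Rightarrow(2)$. Apply Proposition 6 and then Proposition 4.

$(2)\Rightarrow(1)$. An isomorphism $\Phi:\mathcal G_E\to\mathcal G_F$ gives a unitary $\delta_\gamma\mapsto\delta_{\Phi(\gamma)}$ that conjugates $T_B$ to $T_{\Phi(B)}$. By Lemma 5, this conjugation maps $C^*(E)$ onto $C^*(F)$ and $\mathcal D(E)$ onto $\mathcal D(F)$.

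$(2)\Rightarrow(3)$. An isomorphism is a lift of its restriction $h$ to the units, and its inverse is a lift of $h^{-1}$. Apply (b)⇒(c) of Proposition 2 to both.

$(3)\Leftrightarrow(4)$. Apply (a)⇔(c) of Proposition 2 to $h$ and $h^{-1}$.

$(4)\Rightarrow(2)$ under condition (L). By Lemma 3(ii), $\Lambda_E$ and $\Lambda_F$ are empty, so Proposition 4 applies. ∎

The same steps prove somewhat more, including the characterisation of (1) found in [AER].

**Corollary.** *For arbitrary countable graphs, (1) and (2) are equivalent to each of the following.*

- *Some multiplicative bijection $C^*(E)\to C^*(F)$ maps $\mathcal D(E)$ onto $\mathcal D(F)$. It is not assumed to be additive, continuous or $*$-preserving.*
- *Some orbit equivalence maps $\Lambda_E$ onto $\Lambda_F$.*

*Proof.* Statement (1) implies the first condition, which implies the second by Proposition 6. The second implies (2) by Proposition 4, and (2) implies (1). ∎
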